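\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\begin{document}

\title{Bounds for the number of Schnyder woods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a plane triangulation with $n$ inner vertices has at most
$68^{n/4}\le 2.872^n$ Schnyder woods, and that the growth rate of the
maximum is at least the ice constant of the triangular lattice, which Baxter
evaluated as $2.598\ldots$. This improves the bounds $3.56$ and $2.37$ of
Felsner and Zickfeld. We also lower their bound for planar orientations with
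arbitrary prescribed outdegrees from $3.73^n$ to $(1+\sqrt5)^n$.
\end{abstract}

\maketitle

\section{Introduction}

Schnyder woods first appeared in~\cite{schnyder89,schnyder90}, where they
were used to characterise planar graphs and to draw them on small grids.
A Schnyder wood is a certain partition of the inner edges of a plane
triangulation into three rooted trees. By~\cite{fo01}, it amounts to an
orientation of the inner edges in which every inner vertex has outdegree
three. Equivalently, each inner edge is allocated to one of its ends, and
each inner vertex receives three edges.

In~\cite{fz08}, Felsner and Zickfeld study how many such structures a single
graph can carry. Let $s(T)$ be the number of Schnyder woods of a
triangulation $T$, let $s_n$ be its maximum over triangulations with $n$
inner vertices, and set
$$\gamma=\lim_{n\to\infty}s_n^{1/n}.$$
They prove that $2.37\le\gamma\le3.56$. They also consider
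$\alpha$-orientations~\cite{felsner04}, in which each vertex $v$ has a
prescribed outdegree $\alpha(v)$, and show that a simple planar graph with
$N$ vertices has at most $3.73^N$ of them. To our knowledge these are the
best published bounds. We improve all three. We do not determine $\gamma$,
and its exact value remains open.

\medskip
\noindent{\bf Theorem A.}
\emph{A plane triangulation with $n$ inner vertices has at most $68^{n/4}$
Schnyder woods. In particular, $\gamma<2.872$.}

\medskip
\noindent{\bf Theorem B.}
\emph{For any $\alpha$, a simple planar graph with $N\ge3$ vertices has at
most $2(1+\sqrt5)^{N-3}$ $\alpha$-orientations.}
\medskip

Let $E_L$ be the number of Eulerian orientations of the $L\times L$
triangular lattice on the torus, and let $W=\limsup_L E_L^{1/L^2}$.

\medskip
\noindent{\bf Theorem C.}
\emph{We have $\gamma\ge W\ge 5/2$.}
\medskip

Baxter~\cite{baxter69} found by the Bethe ansatz that $W=3\sqrt3/2$. With
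this value, which our proofs do not use, the theorems give
$$2.598<\gamma<2.872.$$

Theorem A decides a comparison that the earlier bounds left open. Schnyder
woods are also defined for $3$-connected planar maps, and~\cite{fz08} gives
such maps with $N$ vertices and $3.209^N$ Schnyder woods. These maps therefore
have exponentially more Schnyder woods than any triangulation with the same
number of vertices. Theorem A also improves a bound of Bartzos, Emiris and
Schicho~\cite{bes20} on the number of polyhedra with given edge lengths; see
Corollary~\ref{cor:rigid}.

For the upper bounds we reveal a random orientation vertex by vertex and
average the resulting entropy inequality over several orders. This idea comes
from Radhakrishnan's proof of Br\`egman's theorem~\cite{radhakrishnan97},
where the order is random. We use four orders, obtained from a regular edge
labelling~\cite{he93,kh97}, also called a transversal
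structure~\cite{fusy09}. These orders divide the edges at a vertex in two
ways which cross each other, and the crossing reduces the local entropy.

Section~\ref{sec:notation} fixes notation, and
Section~\ref{sec:transversal} constructs the four orders. Theorems A, B and C
are proved in Sections~\ref{sec:upper}, \ref{sec:alpha}
and~\ref{sec:lower}. Section~\ref{sec:example} illustrates the method and
shows where it falls short of the lower bound.

\section{Notation and definitions}
\label{sec:notation}

A \emph{triangulation} is a simple plane graph all of whose faces are
triangles. The vertices and edges of the unbounded face are \emph{outer}, and
the others are \emph{inner}. A $3$-cycle is \emph{separating} if there are
vertices on both sides of it. We write $d(v)$ for the degree of $v$.

\begin{definition}
A \emph{$3$-orientation} of a triangulation $T$ is an orientation of its inner
edges in which every inner vertex has outdegree $3$.
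\end{definition}

The $3$-orientations of $T$ are in bijection with its Schnyder
woods~\cite{fo01}, so there are $s(T)$ of them. We work only with
$3$-orientations.

\begin{remark}\label{rem:euler}
Suppose that a cycle of length $p$ bounds a disc which is divided into
triangles and has $j$ interior vertices. By Euler's formula the disc has
$2j+p-2$ triangles and $3j+p-3$ interior edges, even if multiple edges are
allowed. If every interior vertex has outdegree $3$, then exactly $p-3$
interior edges have their tail on the cycle. In particular, $p\ge3$.
\end{remark}

\begin{lemma}\label{lem:product}
Let $\Delta$ be a separating $3$-cycle of $T$. Let $T'$ and $T''$ be obtained
by deleting the vertices outside and inside $\Delta$, respectively. Then
$s(T)=s(T')s(T'')$.
\end{lemma}

\begin{proof}
By Remark~\ref{rem:euler}, in a $3$-orientation of $T$ no edge inside $\Delta$
has its tail on $\Delta$. So the orientation restricts to $3$-orientations of
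$T'$ and $T''$. Conversely, any such pair combines to a $3$-orientation of
$T$.
\end{proof}

Inserting one triangulation into a face of another gives
$s_{m+n}\ge s_ms_n$. By Fekete's lemma, $\gamma$ exists and
$s_n\le\gamma^n$ for all $n$.

We write $H$ for entropy and use its standard properties~\cite{ct06}. These
include the chain rule and Gibbs' inequality: for any family of probability
distributions $q(\,\cdot\mid y)$,
$$H(X\mid Y)\le\mathbb E\bigl[-\log q(X\mid Y)\bigr].$$

\begin{definition}\label{def:kappa}
Let $A,B,C,D$ be disjoint finite sets. Their \emph{type} is
$\tau=(|A|,|B|,|C|,|D|)$, and the \emph{degree} of $\tau$ is the sum of its
entries. The sets
$$A\cup B,\qquad C\cup D,\qquad B\cup C,\qquad A\cup D$$
are the four \emph{halves}. For a random subset $S$ of $A\cup B\cup C\cup D$,
set
$$h(S)=\sum_{X\text{ a half}}H(S\cap X\mid S\setminus X).$$
We define $\kappa(\tau,k)$ to be the maximum of $e^{h(S)/2}$ over all random
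subsets $S$ of constant size $k$, and we set
$\kappa(\tau)=\max_k\kappa(\tau,k)$.
\end{definition}

\begin{definition}
Let $M(\tau,k)$ be the matrix whose $(i,j)$ entry, for $i,j\ge0$, counts the
$k$-subsets having $i$ elements in $A\cup B$ and $j$ elements in $B\cup C$.
\end{definition}

We write $\|M\|$ for the Euclidean operator norm. Its square is at most the
sum of the squares of the entries. If $M$ is nonnegative and all its row and
column sums are at most $R$, then $\|M\|\le R$. Both $\kappa(\tau,k)$ and
$\|M(\tau,k)\|$ are unchanged if $\tau$ is rotated or reversed. Taking
complements shows that they are also unchanged if $k$ is replaced by $d-k$,
where $d$ is the degree of $\tau$.

\section{Transversal structures}
\label{sec:transversal}

Throughout this section, $T$ is a triangulation with $n\ge2$ inner vertices
and no separating $3$-cycle. Let $x,y,z$ be its outer vertices and let $xuy$
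be the inner face containing $xy$. If $u$ were adjacent to $z$, or had degree
$3$, then $u$ would be the only inner vertex. So $d(u)\ge4$ and $uz$ is not an
edge. Deleting $xy$ gives a graph $Q$ with outer cycle $x,u,y,z$, to which the
following result applies.

\begin{theorem}[\cite{he93,kh97}; see also~\cite{fusy09}]
\label{thm:transversal}
Let $Q$ be a simple plane graph with outer cycle $x,u,y,z$ and at least one
inner vertex. Suppose that all inner faces are triangles and that every
$3$-cycle bounds a face. Then the inner edges of $Q$ can be oriented, and
coloured red or blue, so that the following hold.

(a) The edges around each inner vertex form four nonempty intervals. In
cyclic order, these consist of outgoing blue, outgoing red, incoming blue and
incoming red edges.

(b) The inner edges at $x$ are outgoing red, those at $y$ are incoming red,
those at $u$ are outgoing blue, and those at $z$ are incoming blue.
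\end{theorem}

We fix such a structure. For an inner vertex $v\ne u$ of $T$, let
$A_v,B_v,C_v,D_v$ be the four intervals, in the order listed in (a). We set
$B_u=\{uy\}$, $C_u=\varnothing$ and $D_u=\{ux\}$, and let $A_u$ consist of the
other edges at $u$. Thus each inner vertex $v$ has a type $\tau_v$. All its
entries are positive, except that $\tau_u=(d(u)-2,1,0,1)$.

The next lemma is the known acyclicity of transversal structures
(see~\cite{fusy09}). We give a short counting proof.

\begin{lemma}\label{lem:orders}
There are two linear orders on the vertices of $T$ such that, for every inner
vertex $v$, the set of edges joining $v$ to later vertices is $A_v\cup B_v$ in
the first order and $B_v\cup C_v$ in the second.
\end{lemma}

\begin{proof}
Orient the outer edges of $Q$ as $x\to u\to y$ and $x\to z\to y$. Together with
the transversal structure, this gives an orientation of $Q$. Reversing the
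blue edges gives a second one. It is enough to show that both are acyclic.

Fix one of them. Call a corner of an inner face \emph{mixed} if one of its two
edges enters its vertex and the other leaves it. There are two mixed corners
at each of the $n-1$ inner vertices of $Q$, one at each of $u$ and $z$, and
none at $x$ or $y$. The total is $2n$, which is the number of inner faces of
$Q$. A triangle has one or three mixed corners, so every inner face has
exactly one.

Suppose that a directed cycle of length $p$ encloses $j$ vertices. Each vertex
of the cycle has a mixed corner inside it, so there are at least $2j+p$ mixed
corners inside. By Remark~\ref{rem:euler} there are only $2j+p-2$ faces
inside, a contradiction.
\end{proof}

\begin{prop}\label{prop:entropy}
Let $\Omega$ be a nonempty set of orientations of the inner edges of $T$.
Choose an element uniformly at random, and let $S_v$ be the set of edges
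leaving $v$. Let $m$ be the number of inner edges incident with an outer
vertex. Then
$$|\Omega|^2\le 2^m\prod_{v\text{ inner}}e^{h(S_v)/2}.$$
If these $m$ edges have the same directions in all elements of $\Omega$, the
factor $2^m$ can be omitted.
\end{prop}

\begin{proof}
Given a linear order, visit the vertices in turn. At each vertex reveal the
directions of the inner edges joining it to later vertices. The edges joining
it to earlier vertices have already been revealed. So the chain rule gives
$$\log|\Omega|\le\sum_vH(S_v\cap X_v\mid S_v\setminus X_v),$$
where $X_v$ is the set of inner edges from $v$ to later vertices.

Add these inequalities for the two orders of Lemma~\ref{lem:orders} and their
reverses. For an inner vertex $v$, the set $X_v$ runs through the four halves,
so $v$ contributes $h(S_v)$. An inner edge at an outer vertex $v$ lies in $X_v$
for two of the four orders. Hence the outer vertices contribute at most
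$2m\log2$, and they contribute nothing if their edges have fixed directions.
We divide by two and exponentiate.
\end{proof}

\section{The upper bound for Schnyder woods}
\label{sec:upper}

To prove Theorem A we need estimates for $\kappa(\tau,3)$. The first lemma is a
form of the usual relation between entropy and the largest eigenvalue of a
nonnegative matrix (compare~\cite{parry64}).

\begin{lemma}\label{lem:norm}
We have $\kappa(\tau,k)\le\|M(\tau,k)\|$.
\end{lemma}

\begin{proof}
Let $S$ be a random $k$-subset. Put $U=S\cap(A\cup B)$, $V=S\cap(C\cup D)$,
$I=|U|$ and $J=|S\cap(B\cup C)|$. Since $I$ is determined by each of $U$ and
$V$,
$$H(U\mid V)+H(V\mid U)\le H(U\mid I)+H(V\mid U,I)=H(S\mid I).$$
The same argument for the other two halves gives
$h(S)\le H(S\mid I)+H(S\mid J)$.

Let $p_{ij}$ be the distribution of $(I,J)$, with marginals $a_i$ and $b_j$,
and write $M=M(\tau,k)$. Given $(I,J)=(i,j)$, there are $M_{ij}$ possibilities
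for $S$. Summing over pairs with $p_{ij}>0$ and applying Jensen's inequality,
we obtain
$$h(S)\le2\sum p_{ij}\log\frac{M_{ij}\sqrt{a_ib_j}}{p_{ij}}
\le2\log\sum M_{ij}\sqrt{a_i}\sqrt{b_j}\le2\log\|M\|.$$
The last step holds because $(\sqrt{a_i})$ and $(\sqrt{b_j})$ are unit vectors.
\end{proof}

\begin{lemma}\label{lem:weights}
Let $f$ be a positive function on the $k$-subsets. For a half $X$, let $f_X(S)$
be the sum of $f(S')$ over the $k$-subsets $S'$ with
$S'\setminus X=S\setminus X$. Then
$$\kappa(\tau,k)^2\le\max_S\prod_{X\text{ a half}}\frac{f_X(S)}{f(S)}.$$
\end{lemma}

\begin{proof}
For fixed $S\setminus X$, the numbers $f(S)/f_X(S)$ form a probability
distribution. By Gibbs' inequality,
$H(S\cap X\mid S\setminus X)\le\mathbb E\log(f_X(S)/f(S))$. Now sum over $X$.
\end{proof}

\begin{prop}\label{prop:local}
Let $\tau$ be a type of degree $d$ with positive entries. Then
$$\kappa(\tau,3)^2\le68\,(17/5)^{d-6}.$$
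\end{prop}

\begin{proof}
Write the right-hand side as $\beta_d^2$, with $\beta_d>0$. Then
$\beta_4^2>5$, $\beta_5^2=20$, $\beta_6^2=68$ and $\beta_7^2>231$. We consider
types up to rotation and reversal.

\smallskip
\noindent{\bf Case (I):} Suppose that $d\le7$ and $\tau\ne(1,1,1,3)$.
There are eight such types. The table gives $M(\tau,3)$ for each, with zero
rows and columns omitted, together with the sum $\Sigma$ of the squares of its
entries.
$$
\begin{array}{ccc@{\qquad\quad}ccc}
\tau&M(\tau,3)&\Sigma&\tau&M(\tau,3)&\Sigma\\[2pt]\hline\\[-6pt]
(1,1,1,1)&\sm{1&1\\1&1}&4&
(1,1,1,4)&\sm{4&6&0\\6&10&4\\0&4&1}&221\\[10pt]
(1,1,1,2)&\sm{0&1&0\\1&3&2\\0&2&1}&20&
(1,1,2,3)&\sm{1&6&3&0\\3&9&7&1\\0&3&2&0}&199\\[10pt]
(1,1,2,2)&\sm{0&2&2&0\\1&5&5&1\\0&2&2&0}&68&
(1,2,1,3)&\sm{1&3&0&0\\3&9&6&0\\0&6&5&1\\0&0&1&0}&199\\[12pt]
(1,2,1,2)&\sm{0&1&0&0\\1&4&4&0\\0&4&4&1\\0&0&1&0}&68&
(1,2,2,2)&\sm{0&2&2&0\\1&6&9&2\\0&4&6&2\\0&0&1&0}&187
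\end{array}
$$
In every case $\|M(\tau,3)\|^2\le\Sigma\le\beta_d^2$, so Lemma~\ref{lem:norm}
applies.

\smallskip
\noindent{\bf Case (II):} Suppose that $\tau=(1,1,1,3)$.
For a $3$-subset $S$, let $a,b,c\in\{0,1\}$ be the sizes of its intersections
with $A,B,C$. Set
$$f(S)=\begin{cases}
4&\text{if }abc\in\{000,111\},\\
14&\text{if }abc\in\{010,101\},\\
9&\text{otherwise.}
\end{cases}$$
If $a\ne b$, then $f_{A\cup B}(S)=14+9=23$ and
$f_{C\cup D}(S)=3\cdot14+3\cdot9=69$. If $a=b$, then $f_{A\cup B}(S)=f(S)$ and
$f_{C\cup D}(S)=4+3\cdot9=31$. The same statements hold for $B\cup C$ and
$A\cup D$, with $c$ in place of $a$. The product in Lemma~\ref{lem:weights} is
therefore one of
$$\Bigl(\frac{31}{4}\Bigr)^2,\qquad
\Bigl(\frac{23\cdot69}{14^2}\Bigr)^2,\qquad
\frac{23\cdot69\cdot31}{9^3}.$$
These are less than $61$, $66$ and $68$, respectively.

\smallskip
\noindent{\bf Case (III):} For the remaining degrees we show by induction that
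$\|M(\tau,3)\|\le\beta_d$ whenever $d\ge7$. Case (I) gives this for $d=7$.
Let $\tau'$ have degree $d+1$, and obtain $\tau$ by removing an element from a
part of size at least two. Sort the $3$-subsets according to whether they
contain this element. This expresses $M(\tau',3)$ as the sum of $M(\tau,3)$
and a shifted copy of $M(\tau,2)$. Hence
$$\|M(\tau',3)\|\le\beta_d+\|M(\tau,2)\|.$$
Each row or column sum of $M(\tau,2)$ has the form
$\binom li\binom{d-l}{2-i}$ with $2\le l\le d-2$. Thus $\|M(\tau,2)\|$ is at
most $12$ if $d=7$, at most $16$ if $d=8$, and at most $\binom d2$ in general.
On the other hand,
$$\beta_8-\beta_7>12,\qquad\beta_9-\beta_8>23,\qquad
\beta_{10}-\beta_9>43>\tbinom92.$$
For $d\ge9$, increasing $d$ by one multiplies $\beta_{d+1}-\beta_d$ by
$\sqrt{17/5}$ and multiplies $\binom d2$ by at most $5/4$. So
$\|M(\tau,2)\|\le\beta_{d+1}-\beta_d$ for all $d\ge7$. This completes the
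induction, and Lemma~\ref{lem:norm} applies again.
\end{proof}

\begin{proof}[Proof of Theorem A]
We use induction on $n$. For $n\le1$ we have $s(T)=1$. By
Lemma~\ref{lem:product}, we may therefore assume that $T$ is as in
Section~\ref{sec:transversal}. Apply Proposition~\ref{prop:entropy} to the set
of $3$-orientations. By Remark~\ref{rem:euler}, each inner edge at an outer
vertex points to that vertex, so the factor $2^m$ can be omitted.

For an inner vertex $v\ne u$, Proposition~\ref{prop:local} gives
$e^{h(S_v)/2}\le\beta_{d(v)}$. The set $S_u$ consists of $ux$, $uy$ and one
element of $A_u$. Only two halves contain $A_u$, so
$$e^{h(S_u)/2}\le d(u)-2\le\beta_{d(u)}.$$
The second inequality holds because $d(u)\ge4$, $\beta_4>2$ and
$\sqrt{17/5}>3/2$. There are $3n$ inner edges, so the degrees of the inner
vertices sum to at most $6n$. We conclude that
$$s(T)^4\le\prod_{v\text{ inner}}68\,(17/5)^{d(v)-6}\le68^n,$$
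which proves the theorem.
\end{proof}

\begin{cor}\label{cor:rigid}
Let $T$ be a triangulation with $N$ vertices. For generic edge lengths, and
with the position of the outer triangle fixed, $T$ has at most $5.744^{N-3}$
realisations in $\mathbb C^3$.
\end{cor}

\begin{proof}
The graph $T$ is generically minimally rigid in dimension three.
By~\cite{bes20}, the number of realisations is at most the corresponding
multihomogeneous B\'ezout number. That number is $2^{N-3}$ times the number of
orientations of the inner edges with outdegree $3$ at each inner vertex. Now
apply Theorem A.
\end{proof}

The base of the corresponding bound in~\cite{bes20}, which uses~\cite{fz08},
is about $7.11$.

\section{Arbitrary outdegrees}
\label{sec:alpha}

Let $\varphi=(1+\sqrt5)/2$. We first estimate $\kappa(\tau)$, where the size
of the subset is not specified.

\begin{lemma}\label{lem:doubling}
If $\tau'$ is obtained by increasing one entry of $\tau$ by one, then
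$\kappa(\tau')\le2\kappa(\tau)$.
\end{lemma}

\begin{proof}
Let $Z$ indicate whether $S$ contains the extra element. Two of the four terms
of $h(S)$ are already conditioned on $Z$. Conditioning either of the other two
on $Z$ decreases it by at most $\log2$. Given $Z$, the rest of $S$ has constant
size. Hence $h(S)\le2\log2+2\log\kappa(\tau)$.
\end{proof}

\begin{lemma}\label{lem:general}
Let $\tau$ have degree $d\ge4$, and write $\kappa(\tau)=c\cdot2^{d-4}$.

(1) If all entries of $\tau$ are positive, then $c\le\varphi^2$ for $d=4$ and
$c\le\sqrt5$ for $d\ge5$.

(2) If $\tau=(d-2,1,0,1)$, then $c\le3$ for $d=4$ and $c\le\varphi^2$ for
$d\ge5$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:doubling}, we need only treat $d=4$ and $d=5$. By taking
complements, we may assume that $k\le2$. The case $k=0$ is trivial.

(1) Let $\tau=(1,1,1,1)$. For $k=1$, Lemma~\ref{lem:norm} gives the bound $2$.
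For $k=2$, let $f$ equal $\varphi$ on $A\cup C$ and $B\cup D$, and $1$ on the
four halves. On the first two sets, each factor in Lemma~\ref{lem:weights} is
$(\varphi+1)/\varphi=\varphi$. On a half, two factors are $1$ and two are
$1+\varphi=\varphi^2$. So $\kappa(\tau,2)\le\varphi^2$.

Let $\tau=(1,1,1,2)$. The squares of the entries of $M(\tau,k)$ sum to $7$ for
$k=1$ and to $20$ for $k=2$. So $\kappa(\tau)\le2\sqrt5$.

(2) Up to zero rows and columns and a reordering, $M(\tau,k)$ is
$$\begin{pmatrix}\binom{d-2}{k}&\binom{d-2}{k-1}\\[3pt]
\binom{d-2}{k-1}&\binom{d-2}{k-2}\end{pmatrix}.$$
For $d=4$ its row and column sums are at most $3$. For $d=5$ its norm is at
most $4$ when $k=1$, and equals $2+\sqrt{10}$ when $k=2$. Both are less than
$2\varphi^2$.
\end{proof}

\begin{prop}\label{prop:alpha}
Let $T$ be a triangulation with $n$ inner vertices. The number of orientations
of its inner edges with prescribed outdegrees at the inner vertices is at most
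$(2\varphi)^n$.
\end{prop}

\begin{proof}
We use induction on $n$. The number is $1$ if $n=0$ and at most $3$ if $n=1$.
If there is a separating $3$-cycle, orient the edges inside it first. Each
choice determines the outdegrees required of the remaining inner edges. The
induction hypothesis applies to both stages, and the bounds multiply.

So let $T$ be as in Section~\ref{sec:transversal}, and let $\Omega$ be the set
of orientations in question, which we may take to be nonempty.

\smallskip
\noindent{\bf Case (I):} Suppose that some inner vertex has degree at least
$5$. Write $\kappa(\tau_v)=c_v2^{d(v)-4}$. Since
$m+\sum_{v\text{ inner}}d(v)=6n$, Proposition~\ref{prop:entropy} gives
$$|\Omega|^2\le4^n\prod_{v\text{ inner}}c_v.$$
By Lemma~\ref{lem:general}, every $c_v$ is at most $\varphi^2$, except possibly
$c_u$ when $d(u)=4$. In that case some inner vertex $w\ne u$ has degree at
least $5$, and $c_uc_w\le3\sqrt5<\varphi^4$. So the product is at most
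$\varphi^{2n}$.

\smallskip
\noindent{\bf Case (II):} Suppose that all inner vertices have degree $4$.
Let $x,p,q,y$ be the neighbours of $u$ in order, so that $p$ and $q$ are inner.
Let $pqr$ be the face containing $pq$ other than $pqu$. Since $p$ and $q$ have
degree $4$, the vertex $r$ is adjacent to $x$ and $y$. The cycle $xyr$ is not
separating, so $r=z$ and $T$ is the octahedron.

Fix one of the eight orientations of the triangle $upq$. It has
$\prod\binom2{j_v}$ extensions, where $j_v$ is the outdegree still required at
$v\in\{u,p,q\}$. If no orientation has all $j_v=1$, then
$|\Omega|\le8\cdot4$. Otherwise at most two orientations have all $j_v=1$,
because only the two cyclic ones share their outdegrees. The sum of the $j_v$
is constant, so each of the others has $j_v\ne1$ at two vertices at least.
Then $|\Omega|\le2\cdot8+6\cdot2$. In both cases
$|\Omega|\le32<(2\varphi)^3$.
\end{proof}

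\begin{proof}[Proof of Theorem B]
Add edges to make the graph a triangulation. Give the new edges fixed
directions and increase $\alpha$ accordingly. This does not decrease the number
of $\alpha$-orientations. By Proposition~\ref{prop:alpha}, there are at most
$(2\varphi)^{N-3}$ choices for the inner edges. Each of them determines the
outdegrees within the outer triangle, and so has at most two extensions.
\end{proof}

\section{The lower bound}
\label{sec:lower}

To prove Theorem C, we cut open an Eulerian orientation of the torus and
complete it to a $3$-orientation using few additional vertices.

\begin{definition}
An \emph{admissible disc} is a simple plane graph, bounded by a cycle and with
triangular inner faces, together with an orientation of all its edges. We
require outdegree $3$ at interior vertices and at most $3$ at boundary
vertices. The \emph{deficiency} of a vertex is $3$ minus its outdegree.
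\end{definition}

By Remark~\ref{rem:euler}, if the boundary has length $p$ then the deficiencies
sum to $p+3$.

\begin{lemma}\label{lem:completion}
An admissible disc with boundary length $p$ can be extended to one with
boundary length $3$ by adding edges and at most $3p$ vertices outside it. The
extension can be chosen to depend only on the graph and the deficiencies.
\end{lemma}

\begin{proof}
Let $p\ge4$. It is enough to shorten the boundary by one, using at most three
new vertices.

\smallskip
\noindent{\bf Case (I):} Suppose that some boundary vertex has deficiency $0$.
Then there are consecutive boundary vertices $w,v,w'$ such that $v$ has
deficiency $0$ and $w$ has positive deficiency. Add the edge $w\to w'$, making
$v$ interior. The outdegree conditions still hold, so by Remark~\ref{rem:euler}
there is no cycle of length $2$. The new disc is therefore admissible, and its
boundary has length $p-1$.

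\smallskip
\noindent{\bf Case (II):} Suppose that all boundary deficiencies are positive.
Given a boundary vertex of deficiency $1$, we may join it and its two boundary
neighbours to a new vertex, directing the three edges towards the new vertex.
This replaces consecutive deficiencies $a,1,b$ by $a-1,3,b-1$.

If two consecutive deficiencies equal $1$, one such operation leads to
Case (I). Otherwise, since the deficiencies sum to $p+3$, their cyclic sequence
is one of $1222$, $1213$, $12122$ and $121212$. Applying the operation at the
first entry gives $3121$, $3112$, $31121$ and $311211$, respectively. The first
of these is a rotation of $1213$, and the other three contain consecutive ones.
So at most three operations lead to Case (I).
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $L\ge3$. Deleting the $4L-1$ edges that wrap around the torus leaves a
rhombus of the triangular lattice, with $L^2$ vertices and boundary length
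$4L-4$. Each Eulerian orientation makes this rhombus an admissible disc. At
least $2^{-4L}E_L$ of the Eulerian orientations agree on the deleted edges.
Their restrictions to the rhombus are distinct and have the same deficiencies.

By Lemma~\ref{lem:completion}, these restrictions extend to admissible
orientations of a single triangulation $T$ with at most $L^2+12L$ vertices.
Forgetting the three outer edges gives $3$-orientations of $T$, each arising at
most eight times. Hence
$$2^{-4L-3}E_L\le s(T)\le\gamma^{L^2+12L},$$
and so $W\le\gamma$.

Schrijver~\cite{schrijver83} proved that a loopless $2k$-regular graph with $N$
vertices has at least $\bigl(2^{-k}\binom{2k}{k}\bigr)^N$ Eulerian
orientations. Taking $k=3$ gives $W\ge5/2$.
\end{proof}

We expect the triangular lattice to be extremal.

\begin{conjecture}\label{conj:main}
We have $\gamma=W$.
\end{conjecture}

\section{An example}
\label{sec:example}

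Take the octahedron, labelled as in the proof of Proposition~\ref{prop:alpha}.
It has a transversal structure with red edges $x\to p\to q\to y$ and blue edges
$u\to p\to z$ and $u\to q\to z$. The two orders can be taken to be
$$x<u<p<q<z<y\qquad\text{and}\qquad x<z<p<q<u<y.$$
The vertices $p$ and $q$ have type $(1,1,1,1)$, and $u$ has type $(2,1,0,1)$.
Each contributes a factor of at most $2$ in Proposition~\ref{prop:entropy}, so
$s(T)^2\le8$. This gives the exact value $s(T)=2$, attained by the two cyclic
orientations of $upq$.

For comparison, colour two of the three edge directions of the triangular
lattice red and the third blue. The interior vertices then have type
$(1,2,1,2)$, and every half has three edges. Let $S$ be uniform on the twenty
$3$-subsets, and let $X$ be a half. For eighteen of these subsets,
$S\setminus X$ leaves three possibilities for $S\cap X$. For the other two it
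leaves one. Thus
$$\kappa\bigl((1,2,1,2),3\bigr)^{1/2}\ge e^{h(S)/4}=3^{9/10}>2.68.$$
This exceeds Baxter's value of $W$. Sharper estimates for $\kappa$ alone
therefore cannot lower the bound of Theorem A to that value. To reach it, one
would have to use the dependence between different vertices as well.

\end{document}
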